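\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\inv}{^{-1}}
\newcommand{\GEN}[1]{\langle #1 \rangle}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\s}{{\mathcal S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}


\begin{document}

\title{Group algebras of Kleinian type and characters of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olteanu and del R\'{\i}o determined the number fields $K$ and finite groups $G$ for which $KG$ is of Kleinian
type. We give a short proof of their theorem by elementary character theory. The earlier classification for
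$K=\Q$, on which their proof rests, is not assumed: it follows from the same argument.
\end{abstract}

\maketitle

Algebras of Kleinian type were introduced by Pita, del R\'{\i}o and Ruiz \cite{PRR} in order to study units of
group rings through actions on hyperbolic $3$-space. Let $D$ be a quaternion algebra over a number field, and let
$R^1$ be the group of elements of reduced norm $1$ in an order $R$ of $D$. One calls $D$ of {\it Kleinian type} if
some embedding of its center in $\C$ makes $R^1$ a discrete subgroup of $\SL_2(\C)$. The same name is given to
finite products of such algebras and number fields, and to a finite group $G$ when it applies to $\Q G$.

Jespers, Pita, del R\'{\i}o, Ruiz and Zalesskii \cite{JPRRZ} found all the finite groups of Kleinian type.
Answering a question of Reid, Olteanu and del R\'{\i}o \cite[Theorem~2.4]{OR} then found all the group algebras
of Kleinian type over number fields. They first classify the Schur algebras of Kleinian type, using Amitsur's list
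of finite subgroups of division rings. Then they examine the quotients of the groups of \cite{JPRRZ}, with the help
of strong Shoda pairs and a further classification from \cite{LR}. Recently Corveleyn, Janssens and Temmerman
\cite{CJT} have studied a wider class of group algebras, again by strong Shoda pairs and by reduction to $K=\Q$.
Their work includes a new proof of the non-nilpotent part of \cite{JPRRZ}.

We prove the theorem of Olteanu and del R\'{\i}o, including the case $K=\Q$, without using any of these
classifications and without computing Wedderburn decompositions. As in \cite{JPRRZ}, we start from another result
of Amitsur, of which we include a short proof: either $G$ has an abelian subgroup $B$ of index $2$, or
$G/Z(G)\simeq C_2^3$. The simplification comes from looking only at the linear characters of $B$ {\it of maximal
order}. They generate the dual of $B$, so they determine the action of $G$ on $B$. If $G$ sends each of them to one
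of its powers, this action is a power map or very nearly so. If not, the exponent of $B$ divides $4$ or $6$, and
nothing more needs to be known about the action. The same characters show which fields $K$ are possible, so no
quotients have to be examined afterwards.

Section~1 translates the problem into character theory. Section~2 sorts the groups of Kleinian type by fields of
character values, and Section~3 deduces the theorem.

\section{Characters}

All groups called $A$, $B$, $G$ or $H$ are finite, $K\subseteq\C$ is a number field and $\zeta_d$ is a primitive
$d$-th root of unity. As in \cite{JPRRZ}, $(g,h)=ghg\inv h\inv$. A {\it non-linear} character is always understood
to be irreducible. We often use two standard facts.
\begin{itemize}
\item[(M)] A finite abelian group is generated by its elements of maximal order. (Such an element $a$ generates a
direct factor, and if $Y$ is a complement then all of $aY$ has maximal order.)
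\item[(Z)] If $G'\subseteq Z(G)$ and $\chi$ is irreducible, then $\chi(g)\ne0$ if and only if
$(g,G)\subseteq\ker\chi$, that is, if and only if $g$ acts as a scalar. These $g$ form a subgroup of index
$\chi(1)^2$ \cite[2.30, 2.31]{Isa}.
\end{itemize}

We need one classical result on arithmetic groups \cite[Theorem~8.1.2]{MR}. Let $D$ be a quaternion algebra over a
number field $L$, and let $S$ be the set of infinite places at which $D$ is unramified. If $S$ is empty then $R^1$
is finite. Otherwise $R^1$ is discrete in $\prod_{v\in S}\SL_2(L_v)$, and if $|S|\ge2$ it is dense in each factor.
At a ramified place $R^1$ lies in a compact group, so it is discrete there only if it is finite. Hence {\it $D$ is
of Kleinian type if and only if $|S|\le1$}, as observed in \cite[Proposition~3.2]{JPRRZ}.

An irreducible character of degree $2$ is {\it symplectic} if its representation has determinant $1$.
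Equivalently, the representation preserves a non-zero alternating form, that is, its Frobenius--Schur indicator is
$-1$. Symplectic characters are real, and their Galois conjugates are symplectic.

\begin{lemma}\label{Criterion}
$KG$ is of Kleinian type if and only if every non-linear character $\chi$ of $G$ has degree $2$ and satisfies the
following.
\begin{enumerate}
\item For $K=\Q$: either $\chi$ is symplectic, or $\Q(\chi)$ is $\Q$ or imaginary quadratic.
\item For $K$ imaginary quadratic: $\Q(\chi)\subseteq K$.
\item For any other $K$: $\chi$ is symplectic and $K(\chi)$ has at most one complex place.
\end{enumerate}
In particular, if $KG$ is of Kleinian type then so is $G$.
\end{lemma}

\begin{proof}
The simple component of $KG$ attached to $\chi$ has degree $\chi(1)$ and center $K(\chi)$. Let $\chi(1)=2$. The
completion at a real embedding $\tau$ of $K(\chi)$ is the component of $\R G$ attached to $\tau\circ\chi$, which is
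a division algebra exactly when $\chi$ is symplectic. So $S$ consists of the complex places of $K(\chi)$ if $\chi$
is symplectic, and of all its infinite places otherwise. The lemma follows, because the fields with only one
infinite place are $\Q$ and the imaginary quadratic fields.
\end{proof}

The next lemma is due to Amitsur \cite{Ami}; see also \cite[Theorem~12.11]{Isa}. Our proof uses the fact behind
the Wagner--Hall identity, that a $2\times2$ matrix of trace zero has scalar square.

\begin{lemma}\label{Amitsur}
If $G$ is non-abelian and its non-linear characters have degree $2$, then $G$ has an abelian subgroup of index $2$
or $G/Z(G)\simeq C_2^3$.
\end{lemma}

\begin{proof}
Suppose that some $g^2$ is not central, and let $h\ne g$ be a conjugate of $g$. Then $g-h$ has trace zero in every
irreducible representation, so $(g-h)^2=g^2+h^2-gh-hg$ is central in $\C G$. No terms cancel. Hence the class of
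$g^2$ is $\{g^2,h^2\}$, and $h^2\ne g^2$. As $h$ was arbitrary, $C_G(g)=C_G(g^2)$, a subgroup of index $2$. If
$c\in C_G(g)'$ then $(1-c)(g-h)=0$, because in each irreducible representation $g$ either is scalar or has
commutative centralizer. The coefficient of $g$ gives $c=1$, so $C_G(g)$ is abelian.

Now let all squares be central, so that $V=G/Z(G)$ is a vector space over $\mathbb F_2$. Composing the commutator
with the characters of $G'$ gives a space of alternating forms on $V$ with no common radical. By (Z) each non-zero
form has rank $2$, so it is $f\wedge f'$ for a unique plane $\GEN{f,f'}$ of $V^*$. These planes span $V^*$, and any
two meet non-trivially, since otherwise the sum of the two forms has rank $4$. Such a family of planes has a common
line or spans a space of dimension $3$. If $\GEN{f}$ is a common line, the preimage of $\ker f$ is abelian of
index $2$.
\end{proof}

Whenever a non-abelian group $G$ has an abelian subgroup $B$ of index $2$, we take $x\in G\setminus B$ and write
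$b^\sigma=xbx\inv$ for $b\in B$. The involution $\sigma$ does not depend on $x$. It fixes $x^2$ and inverts every
$(b,x)=b(b^\sigma)\inv$. It also acts on the group $\widehat B$ of linear characters, and we call $\lambda$
{\it moved} if $\lambda^\sigma\ne\lambda$. The non-linear characters of $G$ are the induced characters
$\chi_\lambda=\lambda^G$ with $\lambda$ moved. They equal $\lambda+\lambda^\sigma$ on $B$ and vanish outside $B$.

Let $\lambda$ be moved and of order $d$. The automorphism $\zeta_d\mapsto\zeta_d^k$ fixes $\chi_\lambda$ if and
only if $\lambda^k\in\{\lambda,\lambda^\sigma\}$. So $\Q(\chi_\lambda)=\Q(\zeta_d)$ if
$\lambda^\sigma\notin\GEN\lambda$, while $\Q(\chi_\lambda)$ is the fixed field of $\zeta_d\mapsto\zeta_d^s$ if
$\lambda^\sigma=\lambda^s$. For $d=8$ and $d=12$ these fixed fields are
\begin{equation}\label{Fields}
\begin{array}{c|cccccc}
(d,s)&(8,3)&(8,5)&(8,-1)&(12,5)&(12,7)&(12,-1)\\ \hline
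\text{field}&\Q(\sqrt{-2})&\Q(\zeta_4)&\Q(\sqrt2)&\Q(\zeta_4)&\Q(\zeta_3)&\Q(\sqrt3)
\end{array}
\end{equation}

\begin{lemma}\label{Index2}
In this situation, $G$ is of Kleinian type if and only if every moved character has order dividing $8$ or $12$,
and each $\lambda\in\widehat B$ of order $8$ or $12$ satisfies:
\begin{itemize}
\item[(a)] $\lambda^\sigma\in\GEN\lambda$;
\item[(b)] if $\lambda^\sigma=\lambda\inv$ then $\lambda(x^2)=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The determinant of the induced representation is $\lambda\lambda^\sigma$ on $B$ and $-\lambda(x^2)$ at $x$. Thus
$\chi_\lambda$ is symplectic if and only if $\lambda^\sigma=\lambda\inv$ and $\lambda(x^2)=-1$. The conditions are
therefore sufficient, by (\ref{Fields}) and Lemma~\ref{Criterion}.

Conversely, let $G$ be of Kleinian type and let $\lambda$ be moved, of order $d\notin\{2,3,4,6\}$. If
$\chi_\lambda$ is not symplectic, then $\Q(\chi_\lambda)$ must be an imaginary quadratic field of index $2$ in
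$\Q(\zeta_d)$. The quadratic subfield of $\Q(\zeta_5)$ is real, so $d\in\{8,12\}$ and
$\lambda^\sigma=\lambda^s\ne\lambda\inv$. If $\chi_\lambda$ is symplectic, then (a) and (b) hold. Moreover
$\lambda^2$ is moved, inverted by $\sigma$ and trivial on $x^2$. By the previous case its order is $3$, $4$ or $6$,
so again $d\in\{8,12\}$.
\end{proof}

Condition (a) is exploited by the familiar argument that a linear map for which every vector is an eigenvector is
scalar. By a {\it power map} we mean $b\mapsto b^s$ with $s$ independent of $b$.

\begin{lemma}\label{Power}
Let $\sigma$ be an automorphism of an abelian $p$-group $P$ of exponent $q>1$, with $\lambda^\sigma\in\GEN\lambda$
for all $\lambda\in\widehat P$ of order $q$. Then $\sigma$ is a power map or $P^{q/p}$ has order $p$.
\end{lemma}

\begin{proof}
For $\lambda$ of order $q$ write $\lambda^\sigma=\lambda^{s(\lambda)}$, with $s(\lambda)\in\Z/q\Z$. If $\mu$ also
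has order $q$ and $\GEN\lambda\cap\GEN\mu=1$, then $s(\lambda)=s(\lambda\mu)=s(\mu)$. If $|P^{q/p}|>p$ then
$\widehat P^{q/p}$ has at least three subgroups of order $p$, so one $\mu$ serves for any two given $\lambda$. Then
$s$ is constant, and (M) applies.
\end{proof}

\section{Groups of Kleinian type}

We recall the groups in the classification, with the names they have in \cite{OR}. The symbol $\GEN{a}_k$ denotes
a cyclic group of order $k$. Throughout the following list $x$ acts by
$$y^\sigma=t\inv y,\qquad t^\sigma=t\inv,$$
and in the same way on each pair $y_i,t_i$. Thus $t=(y,x)$ and $t_i=(y_i,x)$.
$$\begin{array}{lcll}
\W&=&(\GEN{t}_2\times\GEN{y}_4)\rtimes\GEN{x}_4,\\[2pt]
\V&=&(\GEN{t}_2\times\GEN{y}_8)\rtimes\GEN{x}_8,\\[2pt]
\W_{1n}&=&\big(\prod_{i=1}^n\GEN{t_i}_2\times\GEN{y_i}_2\big)\rtimes\GEN{x}_4,\\[2pt]
\V_{1n}&=&\big(\prod_{i=1}^n\GEN{t_i}_2\times\GEN{y_i}_4\big)\rtimes\GEN{x}_8,\\[2pt]
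\T_{1n}&=&\big(\prod_{i=1}^n\GEN{t_i}_4\times\GEN{y_i}_4\big)\rtimes\GEN{x}_8,\\[2pt]
\W_{2n}&=&\big(\prod_{i=1}^n\GEN{y_i}_4\big)\rtimes\GEN{x}_4,&y_i^\sigma=y_i\inv,\\[2pt]
\V_{2n}&=&\big(\prod_{i=1}^n\GEN{y_i}_8\big)\rtimes\GEN{x}_8,&y_i^\sigma=y_i^5,\\[2pt]
\T_{2n}&=&\big(\prod_{i=1}^n\GEN{y_i}_8\big)\rtimes\GEN{x}_4,&y_i^\sigma=y_i^3,\\[2pt]
D_{16}^-&=&\GEN{y}_8\rtimes\GEN{x}_2,&y^\sigma=y^3.
\end{array}$$
In each of these, the normal factor and $x^2$ generate an abelian subgroup $B$ of index $2$. With the same rule for
$\sigma$, two more groups $\GEN{B,x}$ are given by
$$\begin{array}{lll}
\T:&B=\GEN{t}_4\times\GEN{y}_8,&x^2=t^2;\\[2pt]
\T_{3n}:&B=\GEN{y_1^2t_1}_2\times\GEN{y_1}_8\times\prod_{i=2}^n\GEN{y_i}_4,&x^2=t_1^2,\quad t_i=y_i^2\ \ (i\ge2).
\end{array}$$

Next, $\s_{n,P,Q}=C_3^n\rtimes P$, where a subgroup $Q$ of index $2$ in $P$ centralizes $C_3^n$ and the other
elements of $P$ invert it. The pairs $(P,Q)$ that occur are
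$$(C_4,C_2),\quad(C_8,C_4),\quad(\W_{1k},\GEN{y_1,\dots,y_k,t_1,\dots,t_k,x^2}),\quad(\W_{21},\GEN{y_1^2,x}),$$
and here $B=C_3^n\times Q$. In $\s_{n,\W_{21},Q}$ we rename the generators $y_1,x$ as $x,y$, so that $x\notin B$.
Then $B=C_3^n\times\GEN{y}_4\times\GEN{x^2}_2$ and $y^\sigma=x^2y$.

Finally, $\U_1$ and $\U_2$ are generated by $y_1,y_2,y_3$, subject to the following relations. The $y_i^2$ and the
$t_{ij}=(y_j,y_i)$ are central, $t_{ij}^2=y_1^4=1$, and for $j=2,3$ one has $y_j^4=1$ in $\U_1$ and $y_j^4=t_{1j}$
in $\U_2$.

We arrange these groups in six rows, each labelled by a field $F$.
$$\begin{array}{l|c|l}
F&k&H\\ \hline
\Q&2&\W,\ \W_{1n},\ \W_{2n},\ \s_{n,C_4,C_2}\\
\Q(\zeta_3)&6&\W,\ \W_{1n},\ \W_{2n},\ \s_{m,\W_{1n},Q}\\
\Q(\zeta_4)&4&\U_1,\ \U_2,\ \V,\ \V_{1n},\ \V_{2n},\ \T_{1n},\ \s_{n,C_8,C_4}\\
\Q(\sqrt{-2})&2&D_{16}^-,\ \T_{2n}\\
\Q(\sqrt2)&2&\T,\ \T_{3n}\\
\Q(\sqrt3)&2&\s_{n,\W_{21},Q}
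\end{array}$$
We say that $G$ {\it belongs to row $F$} if it is a quotient of $A\times H$, with $A$ abelian, $A^k=1$, and $k$ and
$H$ taken from that row.

\begin{proposition}\label{Sufficient}
If $G$ belongs to row $F$, then $G$ is of Kleinian type. For the first four rows, all non-linear characters of $G$
take their values in $F$.
\end{proposition}

\begin{proof}
The assertions pass to quotients. The characters of $A$ take values in $F$. In the last two rows their values are
$\pm1$, so multiplying a character of degree $2$ by one of them changes neither its field nor its determinant. By
Lemma~\ref{Criterion} we may therefore take $G=H$.

In the first four rows it is enough to check that the non-linear characters have degree $2$ and values in $F$. The
degrees are clear, since $H$ has an abelian subgroup of index $2$ or a central subgroup of index $8$. As for the
values:
\begin{itemize}
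\item In $\W_{1n}$, $\V_{1n}$, $\T_{1n}$, $\s_{m,\W_{1n},Q}$ the exponent of $B$ is $2$, $4$, $4$, $6$,
respectively.
\item In $\W_{2n}$, $\s_{n,C_4,C_2}$, $\V_{2n}$, $\s_{n,C_8,C_4}$, $\T_{2n}$, $D_{16}^-$ one has $B^e=1$ and
$b^\sigma=b^s$, with $(e,s)=(4,-1)$, $(6,-1)$, $(8,5)$, $(12,5)$, $(8,3)$, $(8,3)$, respectively. The values lie in
the fixed field of $\zeta_e\mapsto\zeta_e^s$.
\item In $\W$ and $\V$ the center has index $4$, and exponent $2$ and $4$ respectively. Apply (Z).
\item One has $g^4=1$ in $\U_1$ and $g^4=(g,y_1)$ in $\U_2$, because both sides are homomorphisms and they agree on
the generators. So if $g$ acts as a scalar, that scalar is a fourth root of unity. Apply (Z).
\end{itemize}

In the last two rows $B$ has exponent $8$ or $12$, and we check (a) and (b) of Lemma~\ref{Index2}. For $\T$, let
$\lambda$ have order $8$ and write $\lambda(t)=\lambda(y)^{1-s}$ with $s$ odd. Then
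$\lambda(y^\sigma)=\lambda(y)^s$ and $\lambda(t)^{1+s}=\lambda(y)^{1-s^2}=1$, so $\lambda^\sigma=\lambda^s$. If
$s=-1$ then $\lambda(x^2)=\lambda(y)^4=-1$. For $\T_{3n}$ the same computation applies to $y_1,t_1$. Here
$x^2=t_1^2=y_1^4$, so $\lambda(x^2)=-1$ and $s\equiv-1\bmod4$, which gives $\lambda(y_i^\sigma)=\lambda(y_i)^s$ for
$i\ge2$ too. For $\s_{n,\W_{21},Q}$ and $\lambda$ of order $12$, one has $\lambda^\sigma=\lambda^5$ if
$\lambda(x^2)=1$, and $\lambda^\sigma=\lambda\inv$ if $\lambda(x^2)=-1$.
\end{proof}

\begin{proposition}\label{Necessary}
Every non-abelian group $G$ of Kleinian type belongs to a row $F$ such that $F\subseteq\Q(\chi)$ for some
non-linear character $\chi$ of $G$.
\end{proposition}

\begin{proof}
In each case we find elements that satisfy the relations of some $H$ and that generate $G$ together with a central
subgroup $A$.

\smallskip
{\it Case 1. $G$ has no abelian subgroup of index $2$.}

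Put $Z=Z(G)$. By Lemma~\ref{Amitsur}, $V=G/Z\simeq\mathbb F_2^3$. The commutator induces a surjection
$\Lambda^2V\to G'$. It is injective, because every element of $\Lambda^2V$ has the form $\bar g\wedge\bar h$, and a
non-zero one in the kernel would make $\GEN{g,h,Z}$ abelian of index $2$. We identify $G'$ with $\Lambda^2V$. For
$g\notin Z$ we then have $(g,G)=\{c\in G':\bar g\wedge c=0\}$. These subgroups have index $2$ in $G'$ and trivial
intersection.

For $g\notin Z$, let $d(g)$ be the exponent of $M=\GEN{g,Z}/(g,G)$, a central subgroup of index $4$ in $G/(g,G)$.
By (M), $M$ has a character $\mu$ of order $d(g)$ that is non-trivial on $G'/(g,G)$. An irreducible character
$\chi$ over $\mu$ is non-linear, and by (Z) it vanishes outside $M$. So $\Q(\chi)=\Q(\zeta_{d(g)})$, and $d(g)$
divides $4$ or $6$ by Lemma~\ref{Criterion}.

Choose $2$-elements $y_1,y_2,y_3$ representing a basis of $V$. Suppose that $g^2\in(g,G)$ for all eight elements
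$g=y_1^{a_1}y_2^{a_2}y_3^{a_3}$ with $a_i\in\{0,1\}$. Then $y_i^2\in G'$ and, in additive notation,
$$0=\bar g\wedge g^2=\Big(\sum_ia_i\bar y_i\Big)\wedge\Big(\sum_ia_iy_i^2+\sum_{i<j}a_ia_j\,\bar y_i\wedge\bar y_j\Big).$$
Summing over the eight elements cancels every term that omits some $a_i$. What remains is
$3\,\bar y_1\wedge\bar y_2\wedge\bar y_3\ne0$, a contradiction. So one of these $g$ has $g^2\notin(g,G)$. It is a
$2$-element, as $G$ is nilpotent, and hence $d(g)=4$. Thus some $\Q(\chi)$ is $\Q(\zeta_4)$, and $G$ is a
$2$-group.

Now $d(g)$ divides $4$ for every $g\notin Z$, so $g^4\in(g,G)$ and $Z^4\subseteq\bigcap_{g\notin Z}(g,G)=1$. Since
$(gh)^4=g^4h^4$, the rule $f(\bar g)=g^4$ defines a linear map $V\to\Lambda^2V$, and the form $v'\wedge f(v)$ is
alternating. As $\dim V=3$, this form equals $v'\wedge v\wedge u$ for some $u\in V$. That is, $f(v)=v\wedge u$. If
$u=0$, then $G$ is a quotient of $Z\times\U_1$. Otherwise we choose the basis with $\bar y_1=u$, and $G$ is a
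quotient of $Z\times\U_2$.

\smallskip
From now on $B$ is an abelian subgroup of index $2$, of exponent $e$. By (M) some character of order $e$ is moved,
so $e$ divides $8$ or $12$ by Lemma~\ref{Index2}. Let $B=B_2\times B_3$ be the Sylow decomposition. We take $x$ to
be a $2$-element, so that $x^2\in B_2$.

\smallskip
{\it Case 2. Some $\lambda\in\widehat B$ of order $e$ has $\lambda^\sigma\notin\GEN\lambda$.}

Then $e\in\{2,3,4,6\}$ and $\Q(\chi_\lambda)=\Q(\zeta_e)$. Let $y_1,\dots,y_n$ generate $B_2$ and put
$t_i=(y_i,x)$. As $\sigma$ inverts each $t_i$, the group $\GEN{B_2,x}$ is a quotient of $\T_{1n}$ if $e=4$, and of
$\W_{1n}$ otherwise. This settles $e=2$ and $e=4$. If $e=3$ or $6$, then $B_3$ is the product of a subgroup $A$
centralized by $x$ and a subgroup inverted by $x$. So $G$ is a quotient of $A\times\s_{m,\W_{1n},Q}$.

\smallskip
In the remaining cases $\sigma$ sends each character of maximal order of $B$ to one of its powers. The same then
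holds for $B_2$ and $B_3$. By Lemma~\ref{Power}, $\sigma$ is the identity or the inversion on $B_3$.

\smallskip
{\it Case 3. $\sigma$ is a power map $b\mapsto b^s$, and $(e,s)\ne(8,-1),(12,-1)$.}

Since $\sigma$ fixes $x^2\in B_2$, we have $x^8=1$ if $(e,s)=(8,5)$ or $(12,5)$, and $x^4=1$ otherwise. So $G$ is a
quotient of the group shown below, where $\lambda$ is any character of order $e$.
$$\begin{array}{c|c|c}
(e,s)&A\times H&\Q(\chi_\lambda)\\ \hline
(3,-1),\ (6,-1)&B_2\times\s_{n,C_4,C_2}&\Q\\
(4,-1)&\W_{2n}&\Q\\
(8,3)&\T_{2n}&\Q(\sqrt{-2})\\
(8,5)&\V_{2n}&\Q(\zeta_4)\\
(12,5)&B_2\times\s_{n,C_8,C_4}&\Q(\zeta_4)\\
(12,7)&B_3\times\W_{2n}&\Q(\zeta_3)
\end{array}$$

\smallskip
Assume that Case 3 does not hold either. Then the exponent $q$ of $B_2$ is $4$ or $8$, and $B_2^{q/2}$ has order
$2$. Indeed, if $\sigma$ is not a power map on $B_2$, this follows from Lemma~\ref{Power}. Otherwise $\sigma$
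inverts $B$ and $e\in\{8,12\}$. If $B_2^{q/2}$ were not cyclic, there would be three characters
$\lambda,\mu,\lambda\mu$ of order $e$. By Lemma~\ref{Index2}(b) all three would take the value $-1$ at $x^2$, which
is impossible.

Choose $y\in B_2$ of order $q$ and put
$$z=y^{q/2},\qquad t=(y,x),\qquad w=yy^\sigma=y^2t\inv,\qquad\Omega=\{c\in B_2:c^{q/2}=1\}.$$
Then $\Omega$ has index $2$ in $B_2$ and contains $t$ and $w$. A character $\lambda$ of $B_2$ has order $q$ if and
only if $\lambda(z)=-1$. In that case $\lambda^\sigma=\lambda^s$ with $s$ odd, and $\lambda(t)=\lambda(y)^{1-s}$.
For $q=8$ this shows that $\lambda(t^2)=\pm1$ according as $s\equiv\pm1\bmod4$. Hence
\begin{equation}\label{Omega}
\lambda(c^\sigma)=\lambda(c)^{\lambda(t^2)}\qquad\text{if }c\in\Omega\text{ and }\lambda(z)=-1.
\end{equation}
This holds for $q=4$ too, because then $c^2=t^2=1$.

To choose $x$ we use the subgroup $N=\{bb^\sigma:b\in B\}$ and the following observation.
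\begin{itemize}
\item[$(*)$] {\it Suppose that $e\in\{8,12\}$, $\sigma$ inverts $B_3$ and $z\notin N$. Then $x$ can be chosen so
that $x^2$ is any given element of $zN$. Moreover, some $\Q(\chi_\lambda)$ is $\Q(\sqrt2)$ if $e=8$, and
$\Q(\sqrt3)$ if $e=12$.}
\end{itemize}
Indeed, $N\subseteq B_2$, and the characters inverted by $\sigma$ are those trivial on $N$. Every subgroup of $B_2$
that misses $z$ lies in the kernel of a character of $B$ of order $e$. Applied to $N$, this gives the statement on
fields, by (\ref{Fields}). Applied to $\GEN{x^2}N=N\cup x^2N$, it would contradict Lemma~\ref{Index2}(b), so this
subgroup contains $z$. Therefore $zN=x^2N=\{(bx)^2:b\in B\}$, which proves $(*)$. Note that changing $x$ does not
change $t$ or $w$.

\smallskip
{\it Case 4. $t^2=1$.}

By (\ref{Omega}) and (M), $\Omega$ is central. As we are not in Case 3, $\sigma$ is not trivial on $B_2$. Hence
$t\ne1$ and $x^2\in\Omega$.

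If $q=8$, then $G$ is a quotient of $\Omega\times\V$. A moved $\lambda$ of order $8$ has
$\lambda^\sigma=\lambda^5$, so $\Q(\chi_\lambda)=\Q(\zeta_4)$.

If $q=4$ and $B_3$ is central, then $G$ is a quotient of $(\Omega\times B_3)\times\W$. For $B_3=1$ this puts $G$ in
row $\Q$. For $B_3\ne1$, a moved $\lambda$ of order $12$ has $\lambda^\sigma=\lambda^7$, so
$\Q(\chi_\lambda)=\Q(\zeta_3)$.

If $q=4$ and $\sigma$ inverts $B_3\ne1$, then $N=\GEN w=\{1,zt\}$ misses $z$. By $(*)$ the field $\Q(\sqrt3)$
occurs, and we may take $x^2=t$. Then $y^\sigma=x^2y$, and $G$ is a quotient of $\Omega\times\s_{n,\W_{21},Q}$.

\smallskip
{\it Case 5. $t^2\ne1$.}

Here $q=e=8$, $B=B_2$ and $w^2=zt^2$.

Suppose that $t^2=z$. By (\ref{Omega}) and (M), $\sigma$ inverts $\Omega$, so $N=\{1,w\}$. Also $w\ne z$, since
otherwise $\sigma$ is the power map $b\mapsto b^3$. By $(*)$ the field $\Q(\sqrt2)$ occurs, and we may take
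$x^2=z=t^2$. With $y_1=y$, $t_1=t$ and generators $y_2,\dots,y_n$ of $\Omega$, we see that $G$ is a quotient of
$\T_{3n}$.

Finally, suppose that $t^2\ne z$. Apply (\ref{Omega}) to the characters of order $8$ of $B/\GEN{t^2}$ and of
$B/\GEN{zt^2}$. Both groups have exponent $8$, so (M) gives
$$c^\sigma c\inv\in\GEN{t^2}\quad\text{and}\quad c^\sigma c\in\GEN{w^2}\qquad(c\in\Omega).$$
Recall that $\sigma$ inverts $t$ and fixes $w$. After multiplying $c$ by $t$ if necessary, we have $c^\sigma=c$.
After then multiplying it by $w$ if necessary, we also have $c^2=1$. Hence $B=\GEN{y,t}A$, with $A$ central and
$A^2=1$. Moreover $N=\GEN w$, whose only involution is $zt^2\ne z$. By $(*)$ the field $\Q(\sqrt2)$ occurs, and we
may take $x^2=zw^2=t^2$. So $G$ is a quotient of $A\times\T$.
\end{proof}

\section{Group algebras}

We can now prove \cite[Theorem~2.4]{OR}, whose part (1) is the classification of \cite{JPRRZ}. Since $G$ is only
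required to be a quotient of $A\times H$, the condition $A^k=1$ gives the same groups as the condition that $A$
have exponent exactly $k$.

\begin{theorem}[Olteanu--del R\'{\i}o]\label{Main}
For a number field $K$ and a finite group $G$, the algebra $KG$ is of Kleinian type precisely when $G$ is abelian,
or $G$ is a quotient of $A\times H$ with $A$ abelian and $K$, $A$, $H$ as in one of the following items, for some
$m$ and $n$.
\begin{enumerate}
\item $K=\Q$, and
 \begin{enumerate}
 \item $A^6=1$ and $H\in\{\W,\W_{1n},\W_{2n},\s_{m,\W_{1n},Q}\}$, or
 \item $A^4=1$ and $H\in\{\U_1,\U_2,\V,\V_{1n},\V_{2n},\s_{n,C_8,C_4}\}$, or
 \item $A^2=1$ and $H\in\{\T,\T_{1n},\T_{2n},\T_{3n},\s_{n,\W_{21},Q}\}$.
 \end{enumerate}
\item $K\ne\Q$ has at most one complex place, $A^2=1$ and $H$ is the quaternion group $Q_8$.
\item $K$ is imaginary quadratic, $A^2=1$ and $H\in\{\W,\W_{1n},\W_{2n},\s_{n,C_4,C_2}\}$.
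\item $K=\Q(\zeta_3)$, $A^6=1$ and $H\in\{\W,\W_{1n},\W_{2n},\s_{m,\W_{1n},Q}\}$.
\item $K=\Q(\zeta_4)$, $A^4=1$ and $H\in\{\U_1,\U_2,\V,\V_{1n},\V_{2n},\T_{1n},\s_{n,C_8,C_4}\}$.
\item $K=\Q(\sqrt{-2})$, $A^2=1$ and $H\in\{D_{16}^-,\T_{2n}\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $G$ is abelian then $KG$ is a product of fields. So let $G$ be non-abelian.

\smallskip
{\it Case 1. $K=\Q$.}

By Propositions~\ref{Sufficient} and~\ref{Necessary}, $G$ is of Kleinian type if and only if it belongs to some
row. Every product in (1) appears in a row. Conversely, every product in a row is a quotient of one in (1). Indeed,
$\s_{n,C_4,C_2}$ is a quotient of $\s_{n,C_8,C_4}$, the group $D_{16}^-$ is a quotient of $\T_{21}$, and
$$C_4^r\times\T_{1n}\simeq\T_{1,n+r}/\GEN{t_{n+1},\dots,t_{n+r}}.$$

\smallskip
{\it Case 2. $K$ is imaginary quadratic.}

By Lemma~\ref{Criterion} and the two propositions, $KG$ is of Kleinian type if and only if $G$ belongs to a row
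$F\subseteq K$. These are conditions (3)--(6). Condition (2) adds nothing here, because $Q_8$ is a quotient of
$\W_{21}$.

\smallskip
{\it Case 3. $K$ is any other number field.}

If $A^2=1$, the non-linear characters of $A\times Q_8$ are rational and symplectic. So (2) is sufficient, by
Lemma~\ref{Criterion}. Conversely, let $KG$ be of Kleinian type. Then all non-linear characters of $G$ are
symplectic, so $\Q G$ is a product of division algebras. Its idempotents are therefore central, and every subgroup
of $G$ is normal. As in \cite{OR}, we apply the Dedekind--Baer theorem \cite[5.3.7]{Rob}: $G=Q_8\times A\times O$,
with $A^2=1$ and $O$ abelian of odd order. The non-linear characters are real, so $O=1$. They are then rational,
and Lemma~\ref{Criterion} shows that $K$ has at most one complex place. Thus (2) holds.
\end{proof}

\end{document}
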